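\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}

\begin{document}
\title[Rank conditions for the Toda lattice hierarchy]
{Rank conditions for the Toda lattice hierarchy and their dispersionless limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Toda lattice hierarchy by conditions on a single function
$\tau(x,y)$, with no lattice variable and no prescribed coefficients. Suppose
that $\tau$ and $\pa_{x_1}\pa_{y_1}\log\tau$ are nonzero at the origin. We
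prove that the kernels $\tau(x-[u],y-[v])$ and $\tau(x+[u],y+[v])$ both have
rank two if and only if $\tau$ is a Toda tau function up to a factor
$f(x)g(y)$, or $\tau=f_1(x)g_1(y)+f_2(x)g_2(y)$. Under explicit genericity
conditions, one kernel suffices. We also show that the dispersionless limits
of the two conditions characterize the dispersionless Toda hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

A tau function of the Toda lattice hierarchy of Ueno and Takasaki \cite{UT} is
a sequence of functions $\tau_s(x,y)$, $s\in\mathbb Z$, subject to a bilinear
identity. For the KP hierarchy, Takasaki and Takebe \cite{TT} reduced the
bilinear identity to the differential Fay identity. Teo \cite{Teo06} obtained
the Toda counterpart: three Fay-like identities, imposed at every site $s$,
imply the whole hierarchy. Such identities appear as addition formulae in
\cite{BK}, and Takasaki \cite{Tak} explained them as generating forms of the
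auxiliary linear problem. Later work includes direct proofs for the KP,
modified KP and BKP hierarchies \cite{Shi}, Fay identities for the
multicomponent hierarchies \cite{Teo11,TZ}, and dependencies among
Hirota--Miwa equations \cite{WH}.

The criteria for the Toda hierarchy that we know of require the functions at
the other sites to be given. They also assume identities in $x$ alone and in
$y$ alone, besides a mixed one. Our aim is to remove both requirements. Write
$[u]=(u,u^2/2,u^3/3,\dots)$ and
\begin{equation}\label{M}
\tau(x\pm[u],y\pm[v])=\sum_{i,j\ge0}M^{\pm}_{ij}(x,y)\,u^iv^j .
\end{equation}
We show that the hierarchy can be recovered from the conditions
\begin{equation}\label{rank}
\rank M^-\le2,\qquad \rank M^+\le 2
\end{equation}
on one function. The other sites and the KP equations in each set of times are
consequences, after multiplication by a factor $f(x)g(y)$. This factor is
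unavoidable, because it preserves \eqref{rank}.

Up to the signs of the times, the vanishing of the $3\times3$ minors of $M^-$
is the trilinear hierarchy of Matsukidaira, Satsuma and Strampp \cite{MSS},
who found Wronskian solutions of it. The equations are therefore known, and
their necessity is easy. What we prove, and have not found in the literature,
is the converse.

Section \ref{S2} fixes notation and recalls the known results that we use.
Section \ref{S3} contains two standard lemmas on potentials, and Section
\ref{S4} rewrites the rank conditions. In Section \ref{S5} we prove that the
mixed Fay-like identity at one site implies the hierarchy up to a factor, and
deduce the main result, Theorem \ref{main}. In Section \ref{S6} we show that
the first condition in \eqref{rank} suffices generically, but not always.
Section \ref{S7} treats the dispersionless limit.

\section{Toda Lattice Hierarchy}\label{S2}

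We use the conventions of \cite{Teo06}, with $\hbar=1$ until Section \ref{S7}.
Let $R=\C[[x,y]]$ be the ring of formal series in $x=(x_1,x_2,\dots)$ and
$y=(y_1,y_2,\dots)$, and let $\K$ be its field of fractions. Ranks are taken
over $\K$. A \emph{unit} is a series with nonzero constant term. We write
$\pa=\pa_{x_1}$, $\bpa=\pa_{y_1}$, $f'=\pa f$, and
\[
D_u=\sum_{n\ge1}\frac{u^n}{n}\pa_{x_n},\quad
\bar D_v=\sum_{n\ge1}\frac{v^n}{n}\pa_{y_n},\quad
T_u=e^{-D_u},\quad S_v=e^{-\bar D_v}.
\]
Thus $T_u$ and $S_v$ are the shifts $x\mapsto x-[u]$ and $y\mapsto y-[v]$. The
coefficients of $u,u^2,\dots$ in $T_u$ freely generate
$\C[\pa_{x_1},\pa_{x_2},\dots]$. In particular, $T_uf=f$ if and only if $f$ is
independent of $x$.

Put $\xi(x,\lambda)=\sum x_n\lambda^n$. A \emph{tau function} is a sequence
$\tau_s\in R$ such that
\begin{align*}
&\Res_\lambda\ \tau_s(x-[\lambda^{-1}],y)\,
\tau_{t}(\tilde x+[\lambda^{-1}],\tilde y)\,
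\lambda^{s-t}e^{\xi(x-\tilde x,\lambda)}\\
&\quad=\Res_\lambda\ \tau_{s+1}(x,y-[\lambda^{-1}])\,
\tau_{t-1}(\tilde x,\tilde y+[\lambda^{-1}])\,
\lambda^{t-s-2}e^{\xi(y-\tilde y,\lambda)}
\end{align*}
for all integers $s,t$. Some $\tau_s$ may vanish, so finite and semi-infinite
lattices are included. For $\tau\in R$ and units $\sigma,\tilde\sigma$, define
\begin{align*}
N[\tau]&=T_u\tau\,S_v\tau-\tau\,T_uS_v\tau,\\
\Gamma[\sigma,\tilde\sigma]&=
\frac{u\,T_u\sigma\,T_w\tilde\sigma-w\,T_w\sigma\,T_u\tilde\sigma}
{(u-w)\,\tilde\sigma\,T_uT_w\sigma}.
\end{align*}
The series $\Gamma$ is symmetric in $u,w$ and lies in $1+uwR[[u,w]]$. Every
tau function satisfies the Fay-like identities \cite[Section 4]{Teo06}
\begin{align}
u\,T_u\tau_s\,T_w\tau_{s+1}-w\,T_w\tau_s\,T_u\tau_{s+1}
&=(u-w)\,\tau_{s+1}\,T_uT_w\tau_s,\tag{A$_s$}\\
v\,S_v\tau_{s+1}\,S_w\tau_s-w\,S_w\tau_{s+1}\,S_v\tau_s
&=(v-w)\,\tau_s\,S_vS_w\tau_{s+1},\tag{B$_s$}\\
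N[\tau_s]&=uv\,T_u\tau_{s-1}\,S_v\tau_{s+1}.\tag{C$_s$}
\end{align}
For units, (A$_s$) says that $\Gamma[\tau_s,\tau_{s+1}]=1$. The exchange
$x\leftrightarrow y$, $s\mapsto-s$ preserves (C$_0$) and interchanges
(A$_{-1}$) with (B$_0$). We refer to it as \emph{symmetry}.

Let $V=\C((z))^2$ and $V_-=z\C[[z]]^2$. To a triple
$\tau_{-1},\tau_0,\tau_1$ with $\tau_0$ a unit we attach the wave vectors
\begin{equation}\label{wave}
\begin{aligned}
\Phi&=\tau_0^{-1}\bigl(e^{\xi(x,1/z)}T_z\tau_0,\
 z\,e^{\xi(y,1/z)}S_z\tau_1\bigr),\\
\bar\Phi&=\tau_0^{-1}\bigl(z\,e^{\xi(x,1/z)}T_z\tau_{-1},\
 e^{\xi(y,1/z)}S_z\tau_0\bigr).
\end{aligned}
\end{equation}
They are formal series in $x,y$ with coefficients in $V$.

\begin{proposition}\label{sato}
For every subspace $W$ with $V=W\oplus V_-$ there is a tau function, with
$\tau_0$ a unit, such that all Taylor coefficients of $\Phi$ and $\bar\Phi$
lie in $W$.
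\end{proposition}

This is Sato's construction for the big cell of the two-component KP hierarchy
\cite{Sato,DJKM,KL}. The two-component tau functions become those of the Toda
hierarchy after multiplication by $(-1)^{s(s-1)/2}$ \cite{UT,TZ}.

\section{Existence of Potentials}\label{S3}

We need the following form of the Poincar\'e lemma.

\begin{lemma}\label{poincare}
Let $h_i$ be free generators of the algebra of constant coefficient
differential operators in $x$, in $y$, or in both. Suppose that
$\omega_{i_1\dots i_k}\in R$ and $h_j\omega_{i_1\dots i_k}$ are symmetric in
all their indices. Then $\omega_{i_1\dots i_k}=h_{i_1}\cdots h_{i_k}G$ for some
$G\in R$. If $\omega$ is independent of the remaining variables, $G$ can be
chosen independent of them.
\end{lemma}

\begin{proof}
Let $|_0$ denote setting the variables of differentiation to zero. A series
$G$ is specified by arbitrary values of $PG|_0$, where $P$ runs over the
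monomials in the $h_i$. Take the value $0$ if $\deg P<k$, and the value
$Q\omega_{i_1\dots i_k}|_0$ if $P=Qh_{i_1}\cdots h_{i_k}$. By hypothesis this
does not depend on the factorization of $P$. The resulting $G$ has the
required properties.
\end{proof}

We call $X_u\in1+uR[[u]]$ \emph{integrable} if $X_wT_wX_u=X_uT_uX_w$. By Lemma
\ref{poincare} applied to $\log X_u$, this holds exactly when
$X_u=T_u\sigma/\sigma$ for a unit $\sigma$. This unit is unique up to a factor
depending on $y$. For series in $v$ we use $S$ in place of $T$.

The next lemma is the Darboux transformation and the compatibility condition
for the linear problem of the modified KP hierarchy; see \cite{BK}, and
\cite{Dol} for a discrete geometric version. Given
$\alpha_u\in u+u^2\K[[u]]$, we call $\chi\in\K$ an \emph{eigenfunction} of
$\alpha_u$ if $(1-T_u)\chi=\alpha_u\chi'$.

\begin{lemma}\label{eigen}
Let $\chi_1,\chi_2$ be eigenfunctions of $\alpha_u$ with $\chi_1'\ne0$, and put
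$\kappa=\chi_2'/\chi_1'$.
\begin{enumerate}
\item[(i)] $\kappa$ is an eigenfunction of $\alpha_u\chi_1'/T_u\chi_1'$.
\item[(ii)] If $\kappa$ depends on $x$, then both
\begin{equation}\label{compat}
\alpha_w\,T_w\alpha_u\qquad\text{and}\qquad
(T_w-1)\alpha_u^{-1}-\alpha_w'/\alpha_w
\end{equation}
are symmetric in $u,w$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $T_u\chi_i'=(1-\alpha_u')\chi_i'-\alpha_u\chi_i''$ we get
$T_u\chi_2'=\kappa\,T_u\chi_1'-\alpha_u\kappa'\chi_1'$, which is (i). If
$\kappa$ depends on $x$, then $\kappa'\neq0$ by (i), so the two vectors
$(\chi_i',\chi_i'')$ are linearly independent. Now
\[
T_wT_u\chi_i=\chi_i-\bigl(\alpha_w+(1-\alpha_w')T_w\alpha_u\bigr)\chi_i'
+(\alpha_wT_w\alpha_u)\,\chi_i'' .
\]
Hence the coefficients of $\chi_i'$ and $\chi_i''$ are symmetric in $u,w$.
Dividing the bracket by $\alpha_wT_w\alpha_u$ and subtracting
$\alpha_u^{-1}+\alpha_w^{-1}$ gives the second expression in \eqref{compat}.
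\end{proof}

\section{Rank Conditions}\label{S4}

We call $\tau$ \emph{regular} if $\tau$ and
\[
r=-\pa\bpa\log\tau
\]
are units. For the member $\tau_0$ of a tau function, (C$_0$) gives
$r=\tau_1\tau_{-1}/\tau_0^2$, so regularity means that
$\tau_{-1},\tau_0,\tau_1$ are units. For a holomorphic $\tau$ with
$r\not\equiv0$, it is only a condition on the base point. We say that $\tau$
is \emph{of Toda type} if $f(x)g(y)\tau$ is the member $\tau_0$ of a tau
function for some units $f,g$.

Let $\tau$ be regular and put $N=N[\tau]$. Then $N$ is divisible by $uv$, and
its coefficient of $uv$ is the unit $N_0=\tau^2r$. The Schur complement of the
entry $M^-_{00}=\tau$ has generating series $-N/\tau$. Therefore
$\rank M^-\le2$ if and only if
\begin{equation}\label{R1}
N=uv\,N_0\,X_uY_v,\qquad X_u\in1+uR[[u]],\quad Y_v\in1+vR[[v]].
\end{equation}
For $M^+$, the role of $N$ is played by
\[
T_u^{-1}\tau\,S_v^{-1}\tau-\tau\,T_u^{-1}S_v^{-1}\tau=T_u^{-1}S_v^{-1}N .
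\]
Assume \eqref{R1}. If this series equals $uvN_0\tilde X_u\tilde Y_v$, with
factors of constant term $1$, then its coefficients of $v$ and of $u$ give
\begin{equation}\label{tilde}
\tilde X_u=\frac{T_u^{-1}(N_0X_u)}{N_0},\qquad
\tilde Y_v=\frac{S_v^{-1}(N_0Y_v)}{N_0}.
\end{equation}
Substitute these, apply $T_uS_v$ and take logarithms. We find that, given
\eqref{R1}, the condition $\rank M^+\le2$ is equivalent to
\begin{equation}\label{R2}
(S_v-1)\log X_u+(T_u-1)\log Y_v=(T_u-1)(S_v-1)\log N_0 .
\end{equation}

Condition \eqref{R1} can also be read as a pair of linear problems. Put
\[
\psi_u=\frac{T_u\tau}{\tau},\quad \bar\psi_v=\frac{S_v\tau}{\tau},\quad
\alpha_u=\frac{uX_u}{\psi_u},\quad \beta_v=\frac{vY_v}{\bar\psi_v}.
\]
Since $(1-T_u)\bar\psi_v=N/(\tau T_u\tau)$ and $(1-S_v)\psi_u=N/(\tau S_v\tau)$,
we obtain
\begin{gather}
\pa\bar\psi_v=v\,rY_v,\qquad \bpa\psi_u=u\,rX_u,\label{der}\\
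(1-T_u)\bar\psi_v=\alpha_u\,\pa\bar\psi_v,\qquad
(1-S_v)\psi_u=\beta_v\,\bpa\psi_u.\label{lin}
\end{gather}

\begin{lemma}\label{alt}
Assume \eqref{R1}. If $Y_v$ depends on $x$, then the expressions
\eqref{compat} are symmetric and $X_u$ is integrable.
\end{lemma}

\begin{proof}
By \eqref{lin}, the coefficients $\chi_n$ of $v^n$ in $\bar\psi_v$ are
eigenfunctions of $\alpha_u$. By \eqref{der}, $\chi_1'=r$ and the ratios
$\chi_n'/\chi_1'$ are the coefficients of $Y_v$. So Lemma \ref{eigen}(ii)
applies. In particular $\alpha_u/u$ is integrable, and hence so is
$X_u=\psi_u\alpha_u/u$.
\end{proof}

\section{Equivalence of the Rank Conditions to the Toda Lattice Hierarchy}
\label{S5}

The following lemma connects the mixed identity with the unmixed ones. The
factor $H$ will be needed only in Section \ref{S6}.

\begin{lemma}\label{minor}
Let $\tau_-,\tau,\tau_+$ be units and $H\in1+vR[[v]]$. If
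$N[\tau]=uv\,H\,T_u\tau_-\,S_v\tau_+$, then
\[
\Gamma[\tau_-,\tau]=\Gamma[S_v\tau,\,H\,S_v\tau_+].
\]
\end{lemma}

\begin{proof}
Write $S=S_v$ and $N_u=N[\tau]$, and let $N_w$ be the same series with $w$ in
place of $u$. The minor $m=T_u\tau\,T_wS\tau-T_w\tau\,T_uS\tau$ satisfies two
identities, valid for every $\tau$:
\begin{align*}
m\,\tau&=T_w\tau\cdot N_u-T_u\tau\cdot N_w,\\
m\,T_uT_wS\tau&=T_uS\tau\cdot T_wN_u-T_wS\tau\cdot T_uN_w .
\end{align*}
Substitute the hypothesis, and put $c=v(u-w)\,H\,S\tau_+\,T_uT_w\tau_-$. The
first identity gives $m=c\,\Gamma[\tau_-,\tau]$, and the second gives
$m=c\,\Gamma[S\tau,HS\tau_+]$.
\end{proof}

\begin{proposition}\label{onesite}
Let $\tau_{-1},\tau_0,\tau_1$ be units satisfying \textup{(C$_0$)}. Then there
are units $f(x)$, $g(y)$ such that $fg\tau_{-1}$, $fg\tau_0$, $fg\tau_1$ are
the members with $s=-1,0,1$ of a tau function.
\end{proposition}

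\begin{proof}
Put $\rho=\tau_{-1}/\tau_0$ and $\phi=\tau_1/\tau_0$.

\medskip\noindent\textbf{I. Construction of $f$ and $g$.}
Lemma \ref{minor} with $H=1$ gives
$\Gamma[\tau_{-1},\tau_0]=S_v\Gamma[\tau_0,\tau_1]$. Setting $v=0$, we see that
\[
\Gamma:=\Gamma[\tau_{-1},\tau_0]=\Gamma[\tau_0,\tau_1].
\]
Thus $S_v\Gamma=\Gamma$, so $\Gamma$ is independent of $y$.

Take three parameters $u_1,u_2,u_3$, and write $T_i=T_{u_i}$ and
$\Gamma_{ij}=\Gamma(u_i,u_j)$. The two expressions for $\Gamma$ give
\begin{equation}\label{E}
\begin{aligned}
E_{ij}&:=\Bigl(\frac1{u_j}-\frac1{u_i}\Bigr)\Gamma_{ij}\,
\frac{\tau_0\,T_iT_j\tau_0}{T_i\tau_0\,T_j\tau_0}\\
&\phantom{:}=\frac{u_j^{-1}T_i\rho-u_i^{-1}T_j\rho}{T_iT_j\rho}
=\frac{u_j^{-1}T_j\phi-u_i^{-1}T_i\phi}{\phi}.
\end{aligned}
\end{equation}
These are the linear problem of the Hirota--Miwa system and its adjoint, and
we use the usual compatibility argument (cf.\ \cite{Dol}). Consider the two
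independent linear equations
\[
\sum_{k=1}^3 e_k=0,\qquad \sum_{k=1}^3u_k^{-1}(T_k\phi)\,e_k=0 .
\]
The vector $(E_{23},E_{31},E_{12})$ solves both, by the formula with $\phi$ in
\eqref{E}. The vector $(T_1E_{23},T_2E_{31},T_3E_{12})$ solves the first by the
formula with $\rho$, and the second by the formula with $\phi$. So the two
vectors are proportional, and $T_kE_{ij}/E_{ij}$ is symmetric in $i,j,k$. By
the definition of $E_{ij}$, the same holds for $(T_k-1)\log\Gamma_{ij}$.

Lemma \ref{poincare} now gives a unit $f(x)$ with
\begin{equation}\label{gauge}
\log\Gamma=(T_u-1)(T_w-1)\log f .
\end{equation}
This says that $\Gamma[f\tau_{-1},f\tau_0]=1$. Multiplication of the triple by
$f(x)$ affects neither (C$_0$) nor (B$_0$). We construct $g(y)$ by symmetry.
After multiplying by $fg$, we may assume (A$_{-1}$), (B$_0$) and (C$_0$).

\medskip\noindent\textbf{II. Construction of $W$.}
As in \cite[Section 5]{Teo06}, these identities are linear equations for the
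wave vectors \eqref{wave}:
\begin{equation}\label{wavelin}
(1-T_u)\bar\Phi=u\,(T_u\rho)\,\Phi,\qquad
(1-S_v)\Phi=v\,(S_v\phi)\,\bar\Phi .
\end{equation}
Indeed, $T_u$ multiplies $e^{\xi(x,1/z)}$ by $1-u/z$, so the components of the
first equation are (A$_{-1}$) and (C$_0$). Those of the second are (C$_0$) and
(B$_0$). In particular $\pa\bar\Phi=\rho\Phi$ and $\bpa\Phi=\phi\bar\Phi$. It
follows that
\[
\mathcal M=\sum_{k\ge0}R\,\pa^k\Phi+\sum_{k\ge0}R\,\bpa^k\bar\Phi
\]
is stable under $\pa$ and $\bpa$. Since $\rho$ and $\phi$ are units,
$\mathcal M=R[\pa,\bpa]\bar\Phi=R[\pa,\bpa]\Phi$. Then \eqref{wavelin} gives
$T_u\mathcal M\subset\mathcal M[[u]]$ and
$S_v\mathcal M\subset\mathcal M[[v]]$. Hence $\mathcal M$ is stable under all
$\pa_{x_n}$ and $\pa_{y_n}$.

Let $W\subset V$ be the set of values of elements of $\mathcal M$ at $x=y=0$.
It contains all Taylor coefficients of $\Phi$ and $\bar\Phi$, and it is spanned
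by the values of $\pa^k\Phi$ and $\bpa^k\bar\Phi$. Modulo $V_-$, these values
are $(p_k(z^{-1}),0)$ and $(0,\bar p_k(z^{-1}))$, where $p_k,\bar p_k$ are
monic polynomials of degree $k$. Thus $V=W\oplus V_-$.

\medskip\noindent\textbf{III. Identification.}
Let $(\sigma_s)$ be the tau function attached to $W$ by Proposition
\ref{sato}. The difference of corresponding wave vectors of $\tau$ and $\sigma$
has the form $(e^{\xi(x,1/z)}a,\,e^{\xi(y,1/z)}b)$ with $a,b\in zR[[z]]$.
Suppose $(a,b)\neq0$, and choose a monomial in $x,y$ of least degree occurring
in $(a,b)$. Its coefficient in the difference is a nonzero element of
$W\cap V_-$, which is impossible. So the wave vectors agree. By \eqref{wave},
$\tau_0/\sigma_0$ is fixed by $T_z$ and $S_z$. Hence it is a constant $c$, and
then $\tau_{\pm1}=c\,\sigma_{\pm1}$.
\end{proof}

\begin{remark}
Since $\Gamma$ is independent of $y$, we can take $f=1$ as soon as (A$_{-1}$)
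holds at $y=0$. Thus a sequence of units is a tau function if and only if it
satisfies (C$_0$), (A$_{-1}$) at $y=0$, (B$_0$) at $x=0$, and the Toda equation
$\tau_{s+1}\tau_{s-1}=-\tau_s^2\,\pa\bpa\log\tau_s$. The last equation only
determines the remaining members recursively. This contains the equivalence
theorem of \cite{Teo06} for such sequences.
\end{remark}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\tau$ be regular. Then $\rank M^-\le2$ and $\rank M^+\le2$ if and only if
$\tau$ is of Toda type or $\tau=f_1(x)g_1(y)+f_2(x)g_2(y)$.
\end{theorem}

\begin{proof}
A sum of two products clearly satisfies both conditions. For the member
$\tau_0$ of a tau function, (C$_0$) gives
\[
N=uv\,T_u\tau_{-1}\,S_v\tau_1,\qquad
T_u^{-1}S_v^{-1}N=uv\,T_u^{-1}\tau_1\,S_v^{-1}\tau_{-1}.
\]
Each is a series in $u$ times a series in $v$, so both conditions hold. A
factor $f(x)g(y)$ multiplies \eqref{M} by an invertible series in $u$ and one
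in $v$, and therefore preserves the ranks.

Conversely, assume \eqref{R1} and \eqref{R2}.

\medskip\noindent\textbf{Case I.} $X_u$ and $Y_v$ are integrable.

Consider the system
\[
(T_u-1)G=\log X_u,\qquad (S_v-1)G=(S_v-1)\log N_0-\log Y_v .
\]
Its compatibility conditions in $x$ alone and in $y$ alone hold by assumption,
and the mixed one is \eqref{R2}. By Lemma \ref{poincare} it has a solution
$G$. Put $\tau_{-1}=e^G$ and $\tau_1=N_0e^{-G}$. Then
$X_u=T_u\tau_{-1}/\tau_{-1}$ and $Y_v=S_v\tau_1/\tau_1$, so \eqref{R1} is
(C$_0$) with $\tau_0=\tau$. By Proposition \ref{onesite}, $\tau$ is of Toda
type.

\medskip\noindent\textbf{Case II.} One of them is not integrable.

By symmetry we may suppose that it is $X_u$. Then $Y_v$ is independent of $x$,
by Lemma \ref{alt}. The regular series $\tau(-x,-y)$ also satisfies \eqref{R1},
with the factors \eqref{tilde} evaluated at $(-x,-y)$. Its first factor is not
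integrable either, because
\[
T_uT_w\bigl(\tilde X_w\,T_w^{-1}\tilde X_u\bigr)
=\frac{N_0}{T_uT_wN_0}\,X_u\,T_uX_w .
\]
So $\tilde Y_v$ is independent of $x$ as well, and hence so is
$S_vN_0/N_0=Y_v/S_v\tilde Y_v$. Therefore $N_0=f(x)g(y)$ for some units $f,g$.
Now \eqref{R2} shows that $X_u$ is independent of $y$.

The coefficient of $u$ in $N$ is $N_1=\tau S_v\tau'-\tau'S_v\tau=vfgY_v$. Thus
$N=uX_uN_1$ and $\pa N_1=(f'/f)N_1$. These two equations say that
\[
\frac{T_u\tau+uX_u\tau'}{\tau}\qquad\text{and}\qquad
\frac{\tau''-(f'/f)\tau'}{\tau}
\]
are fixed by $S_v$, that is, independent of $y$. Hence the module
$\C[[x]]\tau+\C[[x]]\tau'$ is stable under $\pa$ and under the coefficients of
$T_u$. It therefore contains all $x$-derivatives of $\tau$. Taylor expansion at
$x=0$ gives
\[
\tau=f_1(x)\,\tau(0,y)+f_2(x)\,\tau'(0,y).\qedhere
\]
\end{proof}

\begin{remark}
The second alternative is needed. If a regular $\tau$ is of Toda type, then
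$X_u$ is integrable. For $\tau=1+(x_1+x_1^2)y_1$ we have $X_u=1-u/(1+2x_1)$,
which is not integrable.
\end{remark}

\section{A Single Rank Condition}\label{S6}

One of the two conditions alone is not always enough. The regular series
$\tau=\exp\sum_n y_nx_1^n$ satisfies
\[
T_uS_v\tau=\bigl(1-v(x_1-u)\bigr)T_u\tau,\qquad \tau([u],[v])=(1-uv)^{-1}.
\]
So $M^-$ has rank two and $M^+$ has infinite rank. We show that such a failure
forces an explicit degeneracy.

Let $\tau$ be regular and satisfy \eqref{R1}, and suppose that $Y_v$ depends on
$x$. By Lemma \ref{alt}, $X_u=T_u\tau^\flat/\tau^\flat$ for a unit
$\tau^\flat$, unique up to a factor depending on $y$. This is the classical
Laplace transformation, written for tau functions. We mark the quantities
attached to $\tau^\flat$ by $\flat$. Apply Lemma \ref{eigen}(i), in the
variables $y$, to the coefficients of $\psi_u$. By \eqref{der} and \eqref{lin},
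\[
\frac{N[\tau^\flat]}{\tau^\flat\,S_v\tau^\flat}=(1-S_v)X_u
=\beta_v\frac{r}{S_vr}\,\bpa X_u .
\]
Hence, if $\tau^\flat$ is regular, it again satisfies \eqref{R1}, and
\begin{equation}\label{betaflat}
\beta_v^\flat=\beta_v\,r/S_vr .
\end{equation}

We shall also use the generating equation of the Schwarzian KP hierarchy
(cf.\ \cite{BK}), in the form
\begin{equation}\label{SKP}
(q-T_wq)\;T_w(q-T_uq)\;T_uq'=(q-T_uq)\;T_u(q-T_wq)\;T_wq'.
\end{equation}
It holds trivially if $q'=0$. Otherwise it says that $\gamma_wT_w\gamma_u$ is
symmetric in $u,w$, where $\gamma_u=(q-T_uq)/q'$.

\begin{theorem}\label{generic}
Let $\tau$ be regular with $\rank M^-\le2$. Assume that
\begin{enumerate}
\item[(a)] $r$ and $Y_v$ depend on $x$, and $\tau_{-1}=\tau^\flat$ is regular;
\item[(b)] $Y_v^\flat$ depends on $x$, so that $\tau_{-2}=(\tau_{-1})^\flat$ is
defined;
\item[(c)] $q=\tau\tau_{-2}/\tau_{-1}^2$ does not satisfy \eqref{SKP}.
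\end{enumerate}
Then $\tau$ is of Toda type.
\end{theorem}

\begin{proof}
\textbf{I.} We first show that $\kappa=r^\flat/q$ is independent of $x$. With
$\rho=\tau_{-1}/\tau$ we have $\alpha_u=uT_u\rho/\rho$, so
$\alpha_w'/\alpha_w=(T_w-1)\pa\log\rho$. Put
\[
\omega_u=\bpa\bigl(\alpha_u^{-1}-\pa\log\rho\bigr).
\]
By Lemma \ref{alt}, $(T_w-1)\omega_u$ is symmetric in $u,w$. We have
$\alpha_u^{-1}=\psi_u/(uX_u)$ and $X_u=\psi_u^\flat$. Using \eqref{der} for
$\tau$ and for $\tau_{-1}$, we find
\[
\bpa\alpha_u^{-1}=r-r^\flat\frac{\psi_uX_u^\flat}{X_u^2}
=r-r^\flat\frac{T_uq}{q},\qquad \pa\bpa\log\rho=r-r^\flat .
\]
Thus $\omega_u=\kappa\,(1-T_u)q$. Lemma \ref{poincare} gives $\eta\in R$ with
$(1-T_u)\eta=\kappa\,(1-T_u)q$, and in particular $\eta'=\kappa q'$. By (c),
$q'\ne0$. So $q$ and $\eta$ are eigenfunctions of $\gamma_u$, with
$\eta'/q'=\kappa$. If $\kappa$ depended on $x$, Lemma \ref{eigen}(ii) would
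give \eqref{SKP}, contrary to (c). We may therefore replace $\tau_{-2}$ by
$\kappa\tau_{-2}$, and assume that $q=r^\flat$.

\medskip\noindent\textbf{II.} Put $\tau_0=\tau$, $\tau_1=r\tau^2/\tau_{-1}$ and
$H=Y_v\,\tau_1/S_v\tau_1$. Equation \eqref{betaflat} becomes
$Y_v^\flat=H\,S_v\tau/\tau$. Together with $q=r^\flat$, this turns \eqref{R1}
for $\tau_0$ and $\tau_{-1}$ into
\begin{equation}\label{twisted}
N[\tau_s]=uv\,H\,T_u\tau_{s-1}\,S_v\tau_{s+1},\qquad s=0,-1,
\end{equation}
with the same $H$ at both sites. By Lemma \ref{minor},
\[
\Gamma[\tau_{s-1},\tau_s]=\Gamma[S_v\tau_s,HS_v\tau_{s+1}],\qquad s=0,-1 .
\]
At $v=0$ this shows that $\Gamma[\tau_s,\tau_{s+1}]$ is the same series
$\Gamma$ for $s=-2,-1,0$. Let $\phi_s=\tau_{s+1}/\tau_s$ and
$c_s=S_v(T_w\phi_s/T_u\phi_s)$. Dividing the last display by
$S_v\Gamma=\Gamma[S_v\tau_s,S_v\tau_{s+1}]$, we get
\[
\frac{\Gamma}{S_v\Gamma}=\frac{T_wH}{H}
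+\frac{w\,(T_wH-T_uH)}{(uc_s-w)\,H},\qquad s=0,-1 .
\]
Since $\phi_0/\phi_{-1}=r$ depends on $x$, we have $c_0\ne c_{-1}$. Hence
$T_wH=T_uH$, so $H$ is independent of $x$.

\medskip\noindent\textbf{III.} Now \eqref{twisted} gives
\[
T_u^{-1}S_v^{-1}N[\tau]=uv\,T_u^{-1}\tau_1\,S_v^{-1}(H\tau_{-1}).
\]
So $\rank M^+\le2$, and Theorem \ref{main} applies. For a sum of two products,
\[
N=-(f_1T_uf_2-f_2T_uf_1)(g_1S_vg_2-g_2S_vg_1),
\]
and $Y_v$ is independent of $x$. This is excluded by (a).
\end{proof}

\begin{remark}
Conditions (a)--(c) are open. They are certified by the nonvanishing of
finitely many Taylor coefficients. With the normalization $\tau^\flat(0,y)=1$,
each of these is determined by finitely many coefficients of $\tau$.

They can also be satisfied. Let
\[
\ell_s=s+\tfrac12+\sum_n n(x_n-y_n),\qquad
\tau_s=\ell_s\exp\Bigl(-\sum_n nx_ny_n\Bigr),\qquad \hat u=\frac{u}{1-u}.
\]
With $\ell=\ell_s$, identity (C$_s$) reduces to
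\[
(\ell-\hat u)(\ell+\hat v)-(1-uv)\,\ell\,(\ell-\hat u+\hat v)
=uv\,(\ell-1-\hat u)(\ell+1+\hat v),
\]
which is true. Since $-\pa\bpa\log\tau_s=1-\ell_s^{-2}$, the series $\tau_0$
satisfies (a) and (b). Moreover $q=1-\ell^{-2}$ with $\ell=\ell_{-1}$, and
\[
\gamma_wT_w\gamma_u=\hat u\hat w\,
\frac{\ell\,(\ell-\hat w/2)(\ell-\hat w-\hat u/2)}
{(\ell-\hat w)(\ell-\hat u-\hat w)^2}
\]
is not symmetric, so (c) holds.

We do not classify the solutions of $\rank M^-\le2$ that violate (a), (b) or
(c).
\end{remark}

\section{Dispersionless Limit of the Rank Conditions}\label{S7}

\subsection{Dispersionless Toda Hierarchy}
In this section $s$ is a continuous variable. For $\F\in R[[s]]$, put
$\varphi=\pa_s\F$, $P_u=u^{-1}e^{-D_u\varphi}$ and
$\bar P_v=v^{-1}e^{\bar D_v\varphi}$. We call $\F$ a \emph{free energy} if it
satisfies the dispersionless Hirota equations
\begin{align}
P_u-P_w&=(u^{-1}-w^{-1})\,e^{D_uD_w\F},\label{dA}\\
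\bar P_v-\bar P_w&=(v^{-1}-w^{-1})\,e^{\bar D_v\bar D_w\F},\label{dB}\\
1-e^{D_u\bar D_v\F}&=uv\,e^{\pa_s\varphi+D_u\varphi-\bar D_v\varphi}.\label{dC}
\end{align}
They are equivalent to the dispersionless Toda hierarchy; see
\cite{WZ,Teo03,Teo06}.

\subsection{The limit and its converse}
Restore $\hbar$ by taking $T_u=e^{-\hbar D_u}$, $S_v=e^{-\hbar\bar D_v}$ and
$r=-\hbar^2\pa\bpa\log\tau$. In terms of $\alpha_u$ and $\beta_v$, conditions
\eqref{R1} and \eqref{R2} read
\begin{gather*}
1-\exp\bigl((T_u-1)(S_v-1)\log\tau\bigr)=r\,\alpha_u\beta_v,\\
(S_v-1)\log\alpha_u+(T_u-1)\log\beta_v=(T_u-1)(S_v-1)\log r .
\end{gather*}
Let $\log\tau=\hbar^{-2}F(x,y)+O(\hbar^{-1})$, with $\pa\bpa F$ a unit. The
leading terms, of orders $1$ and $\hbar$, are
\begin{gather}
1-e^{D_u\bar D_vF}=r\,a_ub_v,\label{dR1}\\
\bar D_v\log a_u+D_u\log b_v=0,\label{dR2}
\end{gather}
where now $r=-\pa\bpa F$, $a_u\in u+u^2R[[u]]$ and $b_v\in v+v^2R[[v]]$. The
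converse holds with no exceptional family.

\begin{theorem}\label{dmain}
Let $F\in R$ with $\pa\bpa F$ a unit. Then \eqref{dR1} and \eqref{dR2} hold for
some $a_u,b_v$ if and only if $F+f(x)+g(y)=\F|_{s=0}$ for some $f,g$ and some
free energy $\F$.
\end{theorem}

\begin{proof}
If $\F$ exists, take $a_u=ue^{D_u\varphi}$ and $b_v=ve^{-\bar D_v\varphi}$ at
$s=0$, and use \eqref{dC}. We prove the converse in three steps.

\medskip\noindent\textbf{I. Initial data.}
Put $Q=rb_v=-\pa\bar D_vF$. By \eqref{dR1}, $D_u\bar D_vF=\log(1-a_uQ)$, and so
$D_wQ=(a_wQ)'/(1-a_wQ)$. Therefore
\begin{multline*}
-(1-a_uQ)(1-a_wQ)\,D_wD_u\bar D_vF\\
=a_ua_wQ'+(D_wa_u+a_ua_w')\,Q-(a_wD_wa_u)\,Q^2 .
\end{multline*}
The left side and the first term on the right are symmetric in $u,w$. As
$Q=rv+O(v^2)$, the coefficients of $Q$ and $Q^2$ are separately symmetric. The
latter gives $D_w\log a_u=D_u\log a_w$. By symmetry,
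$\bar D_w\log b_v=\bar D_v\log b_w$. With \eqref{dR2}, Lemma \ref{poincare}
gives $\varphi_0\in R$ such that $a_u=ue^{D_u\varphi_0}$ and
$b_v=ve^{-\bar D_v\varphi_0}$.

\medskip\noindent\textbf{II. Dependence on $s$.}
Fix a branch of the logarithm and solve, recursively in powers of $s$,
\[
\pa_s^2\F=\log(-\pa\bpa\F),\qquad \F|_{s=0}=F,\qquad \pa_s\F|_{s=0}=\varphi_0 .
\]
From now on let $r=-\pa\bpa\F$, $L=\log r=\pa_s\varphi$ and
$K=1-e^{D_u\bar D_v\F}$, and let $a_u=ue^{D_u\varphi}$ and
$b_v=ve^{-\bar D_v\varphi}$. Equation \eqref{dC} says that
$Z=\log\bigl(K/(ra_ub_v)\bigr)$ vanishes. Differentiation gives
\[
\pa_sZ=-J-\pa_sL,\qquad
J:=\frac{1-K}{K}\,D_u\bar D_v\varphi+D_uL-\bar D_vL .
\]
By step I, $Z\equiv0$ modulo $s$. Suppose that $Z\equiv0$ modulo $s^n$, and
compute modulo $s^n$. Then $ra_u=-\bpa D_u\F$, so
$\bar D_v(ra_u)=\bpa K/(1-K)$, that is,
\[
\bar D_vL+D_u\bar D_v\varphi
=\frac{b_v}{1-K}\bigl(\bpa\log a_u+\bpa\log(rb_v)\bigr).
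\]
At $u=0$ this reads $\bar D_vL=b_v\,\bpa\log(rb_v)$. Substituting back, we get
\[
\frac{1-K}{K}\,D_u\bar D_v\varphi-\bar D_vL=\frac{\bpa\log a_u}{ra_u}.
\]
Thus $J$ is independent of $v$. The symmetry $x\leftrightarrow y$,
$s\mapsto-s$ changes the sign of $J$ and exchanges $u$ with $v$, so $J$ is also
independent of $u$. Its value at $u=v=0$ is $\pa\bpa\varphi/r=-\pa_sL$. Hence
$\pa_sZ\equiv0$ modulo $s^n$, and $Z\equiv0$ modulo $s^{n+1}$. This proves
\eqref{dC}.

\medskip\noindent\textbf{III. The unmixed equations.}
Put
\[
\Delta=D_uD_w\F-\log\frac{P_u-P_w}{u^{-1}-w^{-1}},
\]
which is symmetric in $u,w$ and divisible by $uw$. Since
$r/P_u=-\bpa D_u\F$, the series $D_w(r/P_u)$ is symmetric in $u,w$. Using
$\pa_sP_u=-P_uD_uL$, we can write this as
\begin{equation}\label{ds}
D_uD_w\varphi=\pa_s\log(P_u-P_w).
\end{equation}
So $\pa_s\Delta=0$. With $Q=rb_v$ and $\nabla=\bar D_v-\pa_s$, we have
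$Q=ve^{-\nabla\varphi}$, and \eqref{dC} becomes
\begin{equation}\label{dmix}
D_u\nabla\F=\log\bigl(u(P_u-Q)\bigr).
\end{equation}
Let $(\nabla_1,p_1)=(D_u,P_u)$ and $(\nabla_2,p_2)=(D_w,P_w)$, and let
$(\nabla_3,p_3)$ be either $(D_t,P_t)$ or $(\nabla,Q)$. In both cases
\eqref{ds} and the $s$-derivative of \eqref{dmix} give
$\nabla_i\log p_j=-\pa_s\log(p_i-p_j)$ for $i\ne j$. Consequently
\[
\nabla_3\log(p_1-p_2)
=-\sum_{i=1}^3\frac{p_i\,\pa_sp_i}{\prod_{j\ne i}(p_i-p_j)}
=\nabla_2\log(p_1-p_3).
\]
For the second choice, this and \eqref{dmix} give $\nabla\Delta=0$. Thus
$\Delta$ is independent of $s$ and $y$. For the first choice, it shows that
$D_t\Delta$ is symmetric in $t,u,w$. By Lemma \ref{poincare},
$\Delta=-D_uD_wf$ for some $f(x)$. Adding $f$ to $\F$ gives \eqref{dA} and
affects neither \eqref{dB} nor \eqref{dC}. We obtain $g(y)$ and \eqref{dB} by
symmetry.
\end{proof}

\begin{remark}
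In contrast with Theorem \ref{generic}, equation \eqref{dR1} alone admits a
scaling deformation of free energies. If $F=\F|_{s=0}$ and $c\neq0$, then
$c^{-1}F(x,cy)$ satisfies \eqref{dR1}. For this function the left side of
\eqref{dR2} equals $(c-1)(D_u\bar D_v\varphi)(x,cy)$ at $s=0$. It is nonzero
whenever $c\neq1$ and $\pa_sr|_{s=0}\ne0$.
\end{remark}

\end{document}
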